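# Lattice 3-polytopes with two interior points: extremal bounds by hand and a table-free enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balletti and Kasprzyk determined the largest volume, boundary volume, number of lattice points and dual volume of a lattice 3-polytope with two interior lattice points by listing all such polytopes. We prove these four results, with uniqueness, without a computer and without any classification of lattice polytopes. The enumeration then reduces to one search with no input tables. I have not run that search, so the exact counts and the maximal face numbers are not rederived here.

## 1. Introduction

A *two-point polytope* is a three-dimensional lattice polytope with exactly two interior lattice points. Equivalence means affine unimodular equivalence. We write $\operatorname{Vol}=6\operatorname{vol}$ for normalised volume and $P^*=\{u:\langle u,v\rangle\ge-1\text{ for all }v\in P\}$. Put
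$$S=\operatorname{conv}\{(0,0,0),(2,0,0),(0,3,0),(0,0,18)\},$$
$$E=\operatorname{conv}\{(-1,-1,-1),(0,-1,-1),(-1,0,-1),(7,7,8)\}.$$
The main theorem of Balletti and Kasprzyk [BK] has three parts.

- **(A)** Up to equivalence, $S$ is the unique two-point polytope of largest volume ($108$), of largest boundary volume ($102$), and with the most lattice points ($55$).
- **(B)** With an interior lattice point as origin, the largest dual volume is $\operatorname{Vol}(E^*)=243/2$.
- **(C)** There are $22{,}673{,}449$ classes, of which $471$ are simplices and $162{,}479$ are simplicial. The largest numbers of vertices, edges and facets are $18$, $30$ and $18$.

### Previous work

The proof in [BK] starts from Kasprzyk's lists of one-point tetrahedra and minimal one-point polytopes [Ka]. It classifies the two-point triangles and tetrahedra, tabulates $548$ weight systems, analyses the minimal polytopes, and grows all the others by computer. Parts (A) and (B) are read off from the final list.

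Balletti [Ba] later gave an algorithm for enumerating lattice polytopes of bounded volume. In dimension three he ran it up to volume $36$, and up to volume $1000$ for simplices. Liu, Tang, Tao and Zhang [LTTZ] proved the sharp volume bound for $k\ge3$ interior points, and for $k=2$ when the lattice width is two. For the full case $k=2$ they cite [BK]. I know of no earlier proof of (A) or (B) that avoids the enumeration.

### What is new

**Theorem 1.** *Every two-point polytope with $\operatorname{Vol}\ge105$ is equivalent to a polytope contained in $S$. Consequently (A) holds.*

**Theorem 2.** *If $P$ is a two-point polytope with $0$ in its interior, then $\operatorname{Vol}(P^*)\le243/2$. Equality holds exactly for the images of $E$ under $\mathrm{GL}_3(\mathbb Z)$. In particular (B) holds.*

**Theorem 3.** *The search in Section 5 terminates and lists each class of two-point polytopes exactly once. It uses no weight systems, minimal polytopes or earlier classification.*

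**What is not done.** The six numbers in (C) are machine output. Theorem 3 reduces them to a single finite computation, but I have not performed it, and I make no claim about its running time. Their values therefore still rest on the computation in [BK]. Theorems 1–3 are proved in full and use nothing from [BK].

### Tools

Besides the formulas of Pick and Euler, we use three classical facts.

- *Minkowski.* A convex body $D=-D\subset\mathbb R^d$ with no nonzero interior lattice point has volume at most $2^d$.
- *Brunn–Minkowski.* A convex body $K\subset\mathbb R^d$ has $\operatorname{vol}(K-K)\ge2^d\operatorname{vol}K$. For $d=3$, the square root of the area of parallel sections is concave.
- *Mahler* [Ma]. A planar convex body $D=-D$ has $\operatorname{area}(D)\operatorname{area}(D^*)\ge8$.

We write $I(K)$ for the number of interior lattice points of $K$, and $s_+=\max(s,0)$. For $K\subset\mathbb R^3$, put $K_t=\{(y,z):(t,y,z)\in K\}$.

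The idea for Theorem 1 is to push the polytope into a corner of the positive orthant. This preserves volume and does not increase $I$. Afterwards the interior lattice points lie in known positions, and a few of the missing ones control the volume.

## 2. Corner bodies

A *corner body* (or anti-blocking body) is a convex body $K\subset\mathbb R^d_{\ge0}$ that contains the box $\prod[0,p_i]$ for every $p\in K$. Its *axes* are the lengths of its intersections with the coordinate axes.

If $p$ is interior to $K$, so is every $q$ with $0<q_i\le p_i$. Hence, if a point $p$ with positive coordinates is not interior, then $p+\mathbb R^d_{\ge0}$ misses the interior. Separation gives a nonzero $\nu\in\mathbb R^d_{\ge0}$ with
$$\langle\nu,q-p\rangle\le0\quad\text{for all }q\in K.\tag{1}$$

The next construction is Blaschke's shaking. Freyer and Lucas [FL] applied it to interior lattice points.

**Lemma 4.** *Let $K\subset\mathbb R^d$ be a convex body. Suppose that, for each $i$, its projection to the first $i$ coordinates contains a segment of length $a_i$ parallel to $e_i$. Then there is a corner body $K'$ with $\operatorname{vol}K'=\operatorname{vol}K$ and $I(K')\le I(K)$ whose $i$-th axis is at least $a_i$.*

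*Proof.* To shake in direction $e_i$, slide each chord parallel to $e_i$ along its line until its lower end has $x_i=0$. Chord length is concave, so the result is a convex body of the same volume. An open interval of length $f$ contains at least as many integers as $(0,f)$, so $I$ does not increase.

Shake in the directions $e_d,\dots,e_1$, in this order. After the shake in direction $e_j$, the body is closed under lowering $x_j$ towards $0$. Later shakes preserve this property, because lowering $x_j$ can only lengthen their chords. So the final body is a corner body.

Just before the shake in direction $e_i$, the body contains the projection of $K$ to the first $i$ coordinates, and hence the given segment. Shaking preserves inclusions and merely translates segments parallel to an axis. So the $i$-th axis is at least $a_i$. ∎

We compare concave functions with affine ones. For $p\in\{1,2\}$, put
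$$F_{p,L}(u,v)=\int_0^L\bigl(u-(u-v)(t-1)\bigr)_+^p\,dt .$$
This is convex in $(u,v)$, so its maximum on a polygon is attained at a vertex.

**Lemma 5.** *Let $g\ge0$ be concave and nonincreasing on $[0,a]$, where $2\le a\le L$. Then $\int_0^a g^p\le F_{p,L}(g(1),g(2))$. In particular,*
$$\int_0^a g^2\le\max(8/3,\,a)\,g(1)^2.\tag{2}$$

*Proof.* Let $\ell$ be the affine function agreeing with $g$ at $1$ and $2$. On $[2,a]$ we have $g\le\ell$. On $[0,2]$ we have a tangent bound $g(t)\le g(1)-s(t-1)$, with $0\le s\le g(1)-g(2)$. The $p$-th power of this bound has integral $2g(1)$ or $2g(1)^2+\frac23s^2$, which is at most $\int_0^2\ell^p$. This proves the first claim.

For (2), use convexity in $v\in[0,u]$, together with $F_{2,a}(u,0)=\frac83u^2$ and $F_{2,a}(u,u)=au^2$. ∎

The following planar bounds are special cases of results of Bohnert [Bo]. For corner bodies there is a short direct proof.

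**Lemma 6.** *Let $C$ be a planar corner body with both axes at least $m$.*

1. *If $I(C)\le2$ and $1<m\le5/3$, then $\operatorname{area}C\le\frac{3m^2}{2(m-1)}$. This bound equals $25/4$ for $m=5/3$ and is less than $13/2$ for $m=11/7$.*
2. *If $I(C)\le1$ and $m\ge3/2$, then $\operatorname{area}C\le9/2$.*

*Proof.* Let $n\in\{1,2\}$ be the assumed bound on $I(C)$. Write $C=\{0\le y\le a,\ 0\le z\le f(y)\}$, where $a$ is the shorter axis. Then $f(1)\le n+1$. Also $a\le3$, since otherwise $(1,1),(1,2),(2,1)$ would all be interior.

If $a\le2$, concavity gives
$$\operatorname{area}C\le a f(a/2)\le f(1)\frac{a^2}{2(a-1)}.$$
The fraction decreases on $(1,2]$, and both claims follow.

Let $2<a\le3$. It suffices to bound the area by $9/2$ for $n=1$ and by $25/4$ for $n=2$.

If $f(2)>1$, then $(1,1)$ and $(2,1)$ are interior. So $n=2$ and $f(1)\le2$, and the area is at most $2f(1)+f(2)\le6$.

Otherwise $(f(1),f(2))$ lies in the quadrilateral with vertices $(0,0),(1,1),(n+1,0),(n+1,1)$. At the first three, $F_{1,3}$ equals $0$, $3$ and $2n+2$. At the last, it equals $9/2$ for $n=1$ and $25/4$ for $n=2$. Apply Lemma 5. ∎

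**Lemma 7.** *Let $K\subset\mathbb R^3$ be a corner body with $I(K)\le2$. Suppose that its axes $a_1\le a_2\le a_3$ satisfy*
$$a_1\ge2,\qquad a_2(1-1/a_1)\ge11/7.\tag{3}$$
*Then $\operatorname{vol}K<35/2$.*

*Proof.* Take the shortest axis $a=a_1$ along $x$, and put $g(t)=\sqrt{\operatorname{area}K_t}$. We have $a\le4$, since otherwise all three permutations of $(2,1,1)$ would be interior.

By convexity, both axes of $K_1$ are at least $a_2(1-1/a)$. Lemma 6 gives $g(1)^2<13/2$. If $a\le8/3$, then (2) gives $\operatorname{vol}K<52/3$, and we are done.

Assume $a>8/3$. Both axes of $K_1$ are now at least $a-1>5/3$, so $g(1)\le5/2$.

*Claim. If $2\le t<a$ and $I(K_t)=0$, then $\operatorname{area}K_t\le3.9$.*

The point $(1,1,3)$ is not interior to $K$. By (1), there is a nonzero $(\alpha,\beta,\gamma)\ge0$ with
$$\alpha(x-1)+\beta(y-1)+\gamma(z-3)\le0\quad\text{on }K.$$
Substituting $(0,\frac83,0)\in K$ gives $\beta\le\frac35\alpha+\frac95\gamma$. So at any point of $K$ with $x\ge2$ and $y\le1$,
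$$\gamma(z-3)\le\tfrac95\gamma(1-y)-\tfrac25\alpha .$$
Here $\gamma=0$ would force $\alpha=\beta=0$. Thus on $K_t$,
$$y\le1\ \Longrightarrow\ z\le3+\tfrac95(1-y).\tag{4}$$
The same argument gives (4) with $y$ and $z$ exchanged.

Now apply (1) to $K_t$ at $(1,1)$. After exchanging $y$ and $z$ if necessary, we get $y\le1-\sigma(z-1)$ on $K_t$, with $0\le\sigma\le1$. The part of $K_t$ with $z\le2$ therefore has area at most $2$. The part with $z\ge2$ has $y\le1$, so by (4) its area is at most $1+\frac9{10}$. This proves the claim.

If $(2,1,1)$ is not interior to $K$, then $I(K_2)=0$, and the claim gives $g(2)\le2$. So $(g(1),g(2))$ lies in the quadrilateral with vertices $(0,0),(2,2),(\frac52,0),(\frac52,2)$. The values of $F_{2,4}$ there are $0,16,\frac{50}3,\frac{52}3$. Hence $\operatorname{vol}K\le52/3$.

If $(2,1,1)$ is interior, the only other interior lattice point is $(1,1,1)$. Lemma 6 gives $g(1)^2\le9/2$, so by (2) the part of $K$ with $x\le3$ has volume at most $13.5$. If $a>3$, the rest has volume at most $(a-3)\operatorname{area}K_3\le3.9$. The total is at most $17.4$. ∎

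## 3. Proof of Theorem 1

We choose coordinates along a longest lattice chord. A similar choice is used for hollow polytopes in [AKW].

For a convex body $K\subset\mathbb R^d$, let $c$ be the largest number such that $cu\in K-K$ for some nonzero $u\in\mathbb Z^d$. Such a $u$ is primitive, so we may take $u=e_d$. Then $c$ is the length of the longest chord parallel to $e_d$. The body $(K-K)/c$ has no nonzero interior lattice point, so
$$c^d\ge2^{-d}\operatorname{vol}(K-K)\ge\operatorname{vol}K.\tag{5}$$

Recall that the *lattice width* of $K$ is the least length of the range of a nonzero integer linear form on $K$.

### Width at least three

**Proposition 8.** *A convex body $K\subset\mathbb R^3$ with lattice width at least $3$ and $I(K)\le2$ has $\operatorname{vol}K<35/2$.*

*Proof.* Suppose $\operatorname{vol}K\ge35/2$. Put $r=18/7$, so that $r^3<35/2$ and $r-1=11/7$.

Choose the $z$-direction and the length $c$ as above. Let $Q$ be the projection of $K$ to the $(x,y)$-plane. Make the same choice for $Q$, obtaining a chord of length $b$ in the $y$-direction. By (5),
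$$c>r,\qquad b^2c\ge c\cdot\operatorname{area}Q\ge\operatorname{vol}K>r^3.$$
Since $Q$ has lattice width at least $3$, the body $3(Q-Q)^*$ has no nonzero interior lattice point. Minkowski's theorem gives $\operatorname{area}((Q-Q)^*)\le4/9$, and Mahler's inequality gives $\operatorname{area}(Q-Q)\ge18$. By (5), $b^2\ge9/2$, so $b>21/10$.

Lemma 4 yields a corner body of the same volume, with $I\le2$ and with axes at least $3,b,c$. Condition (3) is preserved when axes increase, so it suffices to check it for these three numbers.

If $b\ge r$, all three are at least $r$, and $r(1-1/r)=11/7$. If $b<r$, then $b$ is the smallest, and
$$3\Bigl(1-\frac1b\Bigr)>\frac{11}7,\qquad c\Bigl(1-\frac1b\Bigr)>r^3\,\frac{b-1}{b^3}>r-1=\frac{11}7 .$$
The last inequality holds because $(t-1)/t^3$ decreases for $t\ge3/2$. Lemma 7 now gives a contradiction. ∎

### Width two

Let $P$ be a two-point polytope with $\operatorname{Vol}P\ge105$, that is, $\operatorname{vol}P\ge35/2$. Its lattice width is an integer greater than $1$, so it equals $2$ by Proposition 8. Let its $x$-range be $[0,2]$, and put $M=P_1$. Then $M$ has vertices in $\frac12\mathbb Z^2$, and $I(M)=2$.

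As in [LTTZ], we compare $P$ with $M$. The function $g(x)=\sqrt{\operatorname{area}P_x}$ lies below a tangent $g(1)-s(x-1)$ with $|s|\le g(1)$. Integrating gives $\operatorname{vol}P\le\frac83\operatorname{area}M$. Hence
$$\operatorname{area}M\ge105/16>13/2.\tag{6}$$

We will use the following observation twice.

> $(*)$ If a polytope $R$ has exactly one vertex $q$ strictly on a given side of a hyperplane $H$, then $R$ lies in the cone with apex $q$ over $R\cap H$.

Indeed, the segment from $q$ to any other vertex meets $H$.

**Step 1: the middle section.** By (5), we may assume that $M$ has a chord of length greater than $2$ in the $z$-direction. If its $y$-range had length at least $2$, Lemmas 4 and 6 would give $\operatorname{area}M\le25/4$, contrary to (6).

So the $y$-range has length at most $3/2$. Its ends lie in $\frac12\mathbb Z$, and it has an integer in its interior. After a translation and a reflection, it is $[\frac12,\frac32]$ or $[0,\frac32]$. We may take the interior lattice points of $M$ to be $(1,1)$ and $(1,2)$. The chord at $y=1$ then lies in $0\le z\le3$.

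Let $f(y)$ be the chord length, so $f(1)\le3$. The range $[\frac12,\frac32]$ would give $\operatorname{area}M\le f(1)\le3$. So the range is $[0,\frac32]$, and concavity gives
$$\operatorname{area}M\le\tfrac32f(\tfrac34)\le\tfrac94f(1)-\tfrac34f(\tfrac32)\le\tfrac{27}4-\tfrac34f(\tfrac32).$$
Since $f(\frac32)\in\frac12\mathbb Z$, (6) forces $f(\frac32)=0$.

Thus $M$ has a single vertex $(\frac32,t)$ with $y>1$. The unimodular shear $z\mapsto z-2t(y-1)$ fixes the line $y=1$ and moves this vertex to $(\frac32,0)$. By $(*)$,
$$M\subseteq T:=\{y\ge0,\ z\ge0,\ 6y+z\le9\}.$$

**Step 2: the polytope.** The three lines bounding $\{1\}\times T$ miss the interior of $P$. Each therefore lies in a plane missing that interior, and this plane is not $x=1$. So, for some constants $c_1,c_2,c_3$, the polytope $P$ satisfies
$$y\ge c_1(x-1),\qquad z\ge c_2(x-1),\qquad 6y+z\le9+c_3(x-1).$$
Hence $P_x$ lies in a translate of $(1-\tau(x-1))T$, where $\tau=(6c_1+c_2-c_3)/9$. Both $P_0$ and $P_2$ are nonempty, so $|\tau|\le1$. Replacing $x$ by $2-x$ if necessary, assume $\tau\ge0$. Then
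$$\tfrac{35}2\le\operatorname{vol}P\le\tfrac{27}4\bigl(2+\tfrac23\tau^2\bigr),$$
which gives $\tau^2\ge8/9$, and so $1-\tau<1/9$.

The face $P_2$ therefore has width less than $1$ in both coordinates, so it is a single lattice point. A unimodular shear fixing the plane $x=1$ moves it to $(2,0,0)$. By $(*)$, $P$ lies in the part $x\ge0$ of the cone from $(2,0,0)$ over $\{1\}\times T$. This part is exactly $S$.

### Deduction of (A)

The simplex $S=\{x,y,z\ge0,\ 9x+6y+z\le18\}$ has $\operatorname{Vol}S=108$. Counting by values of $x$, it has $40+14+1=55$ lattice points. Only $(1,1,1)$ and $(1,1,2)$ are interior.

For any two-point polytope $P$, triangulate $\partial P$ using all its lattice points. The formulas of Pick and Euler show that the number of triangles is
$$\operatorname{Vol}(\partial P)=2|P\cap\mathbb Z^3|-8.\tag{7}$$
In particular $\operatorname{Vol}(\partial S)=102$.

Cone this triangulation from one interior lattice point, and subdivide stellarly at the other. The second point lies inside a tetrahedron, inside a triangle shared by two tetrahedra, or inside an edge shared by $n\ge3$ tetrahedra. The subdivision adds $3$, $4$ or $n$ lattice tetrahedra, respectively. We obtain a special case of Hibi's inequality [Hi]:
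$$\operatorname{Vol}P\ge\operatorname{Vol}(\partial P)+3.$$

So if $P$ matches or exceeds $S$ in any of the three quantities in (A), then $\operatorname{Vol}P\ge105$, and we may assume $P\subseteq S$. A proper lattice subpolytope of $S$ has smaller volume and fewer lattice points. By (7) it also has smaller boundary volume. Hence $P=S$. ∎

## 4. Proof of Theorem 2

The reduction to simplices follows the approach of Balletti, Kasprzyk and Nill [BKN] for one interior point.

A *circuit* here means the vertex set of a simplex of positive dimension with $0$ in its relative interior. An $n$-circuit has $n$ elements. The next lemma is the classical description of positive bases of $\mathbb R^3$.

**Lemma 9.** *Let $X\subset\mathbb R^3$ be a finite set that is inclusion-minimal subject to $0\in\operatorname{int}\operatorname{conv}X$. Then $X$ is one of the following:*

1. *a $4$-circuit;*
2. *the union of two $3$-circuits with one common element;*
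3. *the union of a $3$-circuit and a $2$-circuit;*
4. *the union of three $2$-circuits.*

*In particular $|X|\le6$.*

*Proof.* The condition says that $X$ positively spans $\mathbb R^3$. Each $x\in X$ lies in a circuit in $X$: write $-x$ as a positive combination of linearly independent elements. A union of circuits positively spans its linear span.

By minimality, we get type 1 if $X$ contains a $4$-circuit, and type 4 if it contains only $2$-circuits. Otherwise take a $3$-circuit $C$, spanning a plane $H$, and a circuit $C'\not\subset H$. Then $C'$ has points $x^+,x^-$ on opposite sides of $H$. The set $C\cup\{x^+,x^-\}$ positively spans $\mathbb R^3$, so it equals $X$. This is type 2 or type 3, according as $|C'|=3$ or $|C'|=2$. ∎

Let $P$ be a two-point polytope with $0$ in its interior, and choose such an $X$ among its vertices. Then $P^*\subseteq(\operatorname{conv}X)^*$. The test points in the next proof are of a kind used by Hensley [He].

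**Lemma 10.** *Let $C\subseteq X$ be a circuit with at least three elements. Let $\alpha\ge\beta$ be the two largest barycentric coordinates of $0$ with respect to $C$, and put $\varepsilon=1-\alpha-\beta$. Then*
$$\alpha\le\tfrac23,\qquad\alpha\le5\varepsilon,\qquad\alpha\beta\varepsilon\ge\tfrac4{243}.$$
*Equality in the last inequality forces $(\alpha,\beta)=(\frac23,\frac19)$.*

*Proof.* Let $v_1,v_2$ be the corresponding vertices. For integers $i,j\ge0$, put $n=i+j+1$. The barycentric coordinates of $-iv_1-jv_2$ are $n\alpha-i$, $n\beta-j$, and further positive numbers. These lattice points are distinct, and the relative interior of $\operatorname{conv}C$ lies in the interior of $P$. So at most one pair $(i,j)\ne(0,0)$ satisfies both $\alpha>i/n$ and $\beta>j/n$.

Suppose $\alpha\le\frac12$. The pairs $(1,1)$ and $(2,2)$ show that $\beta\le\frac25$.

Suppose $\alpha>\frac12$. Then $(1,0)$ qualifies, so $(2,0)$, $(2,1)$ and $(3,1)$ do not. Thus $\alpha\le\frac23$ and $\beta\le\frac14$, and either $\alpha\le\frac35$ or $\beta\le\frac15$.

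In every case,
$$\alpha\le\tfrac23,\qquad\beta\le\tfrac25,\qquad6\alpha+5\beta\le5.$$
The last inequality says that $\alpha\le5\varepsilon$. Together with $\alpha\ge\beta$ and $\alpha+3\beta\ge1$, these inequalities define a pentagon with the following vertices.

| $(\alpha,\beta)$ | $(\frac14,\frac14)$ | $(\frac25,\frac25)$ | $(\frac12,\frac25)$ | $(\frac23,\frac15)$ | $(\frac23,\frac19)$ |
|---|---|---|---|---|---|
| $\alpha\beta\varepsilon$ | $\frac1{32}$ | $\frac4{125}$ | $\frac1{50}$ | $\frac4{225}$ | $\frac4{243}$ |

Since $\log(\alpha\beta\varepsilon)$ is concave, the last vertex is its unique minimiser. ∎

For $v\in X$, put $t_v=1+\langle u,v\rangle$. These functions of $u$ are nonnegative on $(\operatorname{conv}X)^*$. If $0$ has barycentric coordinates $\beta_v$ in a circuit, then $\sum\beta_vt_v=1$.

Pairing $u$ with three independent lattice vectors gives coordinates whose Jacobian is a nonzero integer. Volumes computed in such coordinates are therefore upper bounds. We take the four types in reverse order.

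**Type 4.** Let $w_1,w_2,w_3$ be primitive vectors along the three circuits. Then $\pm w_i\in P$, so $|\langle u,w_i\rangle|\le1$ on $P^*$. Hence $\operatorname{Vol}P^*\le48$.

**Type 3.** The $2$-circuit confines one coordinate to $[-1,1]$, as above. The $3$-circuit confines the other two to the triangle $t_1,t_2\ge0$, $\alpha t_1+\beta t_2\le1$. Since $\frac13\le\alpha\le\frac23$, we have $\alpha\beta\ge\alpha(1-\alpha)/2\ge\frac19$. Hence $\operatorname{Vol}P^*\le6/(\alpha\beta)\le54$.

**Type 2.** In the first circuit, let $\beta_0$ be the coordinate of the common element, and let $\beta_1\ge\beta_2$ be the others. Put $r=\beta_0/\beta_1$. Lemma 10 gives $r\ge\varepsilon/\alpha\ge\frac15$. It also gives $\beta_0\le\frac23$, hence $\beta_1\ge\frac16$ and $r\le4$.

From $\beta_0t_0+\beta_1t_1\le1\le\beta_0+2\beta_1$ we get $0\le t_1\le r+2-rt_0$. Moreover,
$$\int_0^\infty(r+2-rt)_+^2\,dt=\frac{(r+2)^3}{3r}\le18,$$
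because the middle expression is convex in $r$ and is at most $18$ at $r=\frac15$ and at $r=4$. The second circuit likewise gives $0\le t_1'\le r'+2-r't_0$. By Cauchy–Schwarz,
$$\operatorname{Vol}P^*\le6\int_0^\infty(r+2-rt)_+(r'+2-r't)_+\,dt\le108.$$

**Type 1.** Write $\sum_{i=1}^4\lambda_iv_i=0$, with positive integers $\lambda_1\ge\dots\ge\lambda_4$ of greatest common divisor $1$ and sum $h$. By Cramer's rule, $|\det(v_1,v_2,v_3)|=N\lambda_4$ for some integer $N\ge1$. The dual simplex is given by $t_1,t_2,t_3\ge0$ and $\lambda_1t_1+\lambda_2t_2+\lambda_3t_3\le h$. Therefore
$$\operatorname{Vol}P^*\le\frac{h^3}{N\lambda_1\lambda_2\lambda_3\lambda_4}=\frac1N\Bigl(\frac1{\lambda_3}+\frac1{\lambda_4}\Bigr)\frac1{\alpha\beta\varepsilon}\le\frac{243}2 .$$

Equality holds exactly when $P=\operatorname{conv}X$, $N=1$ and $\lambda=(6,1,1,1)$. This means that $P$ has vertices $v_1,v_2,v_3$ and $-6v_1-v_2-v_3$, where $v_1,v_2,v_3$ is a lattice basis. The vertices of $E$, in the order given, have this form.

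It remains to check that $E$ is a two-point polytope. The barycentric coordinates of a lattice point are congruent modulo $\mathbb Z^4$ to an integer multiple of $\frac19(6,1,1,1)$. For an interior point, the last three must therefore all equal $\frac19$ or all equal $\frac29$. These are the points $0$ and $-v_1$. ∎

## 5. The enumeration

With the volume bound known in advance, we can use the method of Balletti [Ba]: start from simplices and add vertices. Lemma 9 lets us discard every polytope that has no interior lattice point and more than five vertices.

Call a lattice $3$-polytope $R$ *admissible* if $\operatorname{Vol}R\le108$ and either

- $I(R)\in\{1,2\}$, or
- $I(R)=0$ and $R$ has at most five vertices.

**The search.** Keep a list, and never add a polytope equivalent to one already listed.

1. List the admissible tetrahedra $\operatorname{conv}\{0,(a,0,0),(b,d,0),(c,e,f)\}$ with integers $a,d,f\ge1$, $adf\le108$, $0\le b<d$ and $0\le c,e<f$.
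2. For each listed $R$, list every admissible $\operatorname{conv}(R\cup\{v\})$ with $v\in\mathbb Z^3$. Repeat until nothing new appears.
3. Output the listed polytopes with $I=2$.

*Proof of Theorem 3.* Suppose that $R$ contains a lattice tetrahedron $\Delta$ and that $\operatorname{conv}(R\cup\{v\})$ is admissible. The barycentric coordinates of $v$ with respect to $\Delta$ are signed ratios of volumes, so their absolute values are at most $108/\operatorname{Vol}\Delta$. This leaves an explicit finite set of candidates in step 2.

Every listed polytope contains a tetrahedron from step 1. So all vertices that occur lie in one finite set, and the search terminates. Equivalence is also a finite test, since an affine map is determined by the images of four affinely independent vertices.

Let $P$ be a two-point polytope. By Lemma 9, some set $X$ of at most six vertices has a lattice point in the interior of its convex hull. Order the vertices of $P$ with four affinely independent elements of $X$ first, then the rest of $X$, then all others. For $j\ge4$, let $R^{(j)}$ be the convex hull of the first $j$ vertices.

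Each $R^{(j)}$ has $I\le2$, and has $\operatorname{Vol}\le108$ by Theorem 1. If $j\ge6$, it also has $I\ge1$. So every $R^{(j)}$ is admissible. By the Hermite normal form, step 1 lists the class of $R^{(4)}$. By induction, step 2 lists the class of every $R^{(j)}$, including $P$. ∎

The numbers in (C) are the counts and maxima of this output. Running the search is the one remaining step in a proof of the whole theorem that is independent of [BK].
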